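\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ichi}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}
\title[Multilinear wave operators]
{The critical order for multilinear wave operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multilinear Fourier integral operators, symbols of $S_{0,0}$-type, wave equation}
\subjclass[2020]{35S30, 42B15, 42B20}

\begin{abstract}
We study multilinear operators whose symbol is the product of a symbol of class $S^m_{1,0}$ and the factor $e^{i(|\xi_1|+\dots+|\xi_N|+|\xi_1+\dots+\xi_N|)}$. We determine the critical order $m$ for their boundedness from $L^{p_1}\times\dots\times L^{p_N}$ to $L^p$, in every dimension $n\ge2$ and for all H\"older exponents in $[1,\infty]$. For $n\ge3$ the answer has an additional break point, at $3/2$ if $n=3$ and at $4/3$ if $n\ge4$, where boundedness at the critical order can fail. We also find the best order valid for all homogeneous phases, and the critical order when the last term of the phase is absent. This answers questions of Kato, Miyachi, Shida and Tomita.
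\end{abstract}

\maketitle

\section{Introduction}

In this paper $n$ and $N$ are integers not less than $2$, and the exponents of an $N$-linear operator satisfy
\[
1\le p_1,\dots,p_N\le\infty,\qquad 1/p=1/p_1+\dots+1/p_N.
\]
When $p\ge1$, we put $p_0=p'$ and $r=\min\{2,p_0,p_1,\dots,p_N\}$.

Let $\calP$ be the set of real smooth functions on $\R^n\setminus\{0\}$ that are positively homogeneous of degree one. We call $|\xi|$ and $-|\xi|$ the \emph{wave phases}. Given $\phi_0,\dots,\phi_N\in\calP$, we write $\boldsymbol{\xi}=(\xi_1,\dots,\xi_N)$,
\[
\Phi(\boldsymbol{\xi})=\phi_0(\xi_1+\dots+\xi_N)+\phi_1(\xi_1)+\dots+\phi_N(\xi_N),
\]
and, for $f_1,\dots,f_N\in\calS(\R^n)$,
\[
T^\Phi_\sigma(f_1,\dots,f_N)(x)=\frac1{(2\pi)^{Nn}}\int_{(\R^n)^N}
e^{ix\cdot(\xi_1+\dots+\xi_N)}e^{i\Phi(\boldsymbol{\xi})}\sigma(x,\boldsymbol{\xi})
\prod_{j=1}^N\widehat{f_j}(\xi_j)\,d\boldsymbol{\xi}.
\]
This operator is called bounded if $\|T^\Phi_\sigma(f_1,\dots,f_N)\|_{L^p}\le C\prod_j\|f_j\|_{L^{p_j}}$ for all Schwartz functions $f_j$.

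\begin{defn}
The class $S^m_{1,0}$ consists of the smooth functions $\sigma$ such that
$|\partial_x^\alpha\partial_{\boldsymbol{\xi}}^{\alpha'}\sigma(x,\boldsymbol{\xi})|\le C_{\alpha,\alpha'}(1+|\boldsymbol{\xi}|)^{m-|\alpha'|}$ for all $\alpha,\alpha'$. The \emph{critical order} $m_c=m_c(\Phi;p_1,\dots,p_N)$ is the supremum of those $m$ for which $T^\Phi_\sigma$ is bounded for every $\sigma\in S^m_{1,0}$.
\end{defn}

For the linear wave operator on $L^p$ the critical order is $-(n-1)|1/p-1/2|$, by Miyachi \cite{Mi} and Peral \cite{Pe}. Seeger--Sogge--Stein \cite{SSS} showed that this order suffices for all phases.

In the multilinear case, $e^{i\Phi}\sigma$ is a basic example of a symbol of $S_{0,0}$-type: it satisfies the estimates of $S^m_{0,0}$ wherever $\xi_1,\dots,\xi_N$ and their sum stay away from the origin. For the whole class $S^m_{0,0}$, Kato--Miyachi--Tomita found the critical order $-(N-1)n/2$ in the range $p\le2\le p_1,\dots,p_N$ in \cite{KMT1}, and treated the remaining exponents in \cite{KMT2}. For the operators $T^\Phi_\sigma$ the problem has remained open. We recall the known results, in which $L^1$ and $L^\infty$ are in places replaced by a Hardy space and $bmo$.

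After the works of Grafakos--Peloso \cite{GP} and Rodr\'iguez-L\'opez--Rule--Staubach \cite{RRS1} on the case $\phi_0=0$, the latter authors \cite[Theorem 1.4]{RRS2} proved boundedness for arbitrary phases with
\begin{equation}\label{RRS}
m=-(n-1)\sum_{j=0}^N\Big|\frac1{p_j}-\frac12\Big|.
\end{equation}
For $N=2$ this order is known to be sharp when $r=2$; see \cite{RRS2,BRRS} and \cite[Remark 1.3]{KMST}. For $N=2$, $r=1$ and $\phi_0=\phi_1=\phi_2=|\cdot|$, Kato--Miyachi--Shida--Tomita \cite[Theorem 1.2]{KMST} improved it to $m=-(n+1)/2$. They left open whether this number is sharp, whether it suffices for general phases, and what the sharp order is for other exponents \cite[Section 1]{KMST}.

We answer these three questions, and do so for every $N$. Put
\[
d_n=\min\Big\{3,\frac{n+2}2\Big\},\qquad
\beta(r)=\max\Big\{\frac1r-\frac12,\ 1-\frac{d_n}{r'}\Big\}\quad(1\le r\le2).
\]
Our main result is the following.

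\begin{thm}\label{thm-wave}
Let $p\ge1$ and let $\phi_0,\dots,\phi_N$ be wave phases. Then
\[
m_c=-\frac{(N-1)(n-1)}2-\beta(r).
\]
Suppose in addition that $p_0,\dots,p_N<\infty$, and that either $n=3$ and $r=3/2$, or $n\ge4$ and $r=4/3$. Then $T^\Phi_\sigma$ is unbounded for some $\sigma\in S^{m_c}_{1,0}$.
\end{thm}

In the linear theory no phase is worse than $|\xi|$. The next theorem shows that this is false for multilinear operators when $n\ge3$ and $r<2$.

\begin{thm}\label{thm-general}
Let $p\ge1$. For all $\phi_0,\dots,\phi_N\in\calP$,
\[
m_c\ge-\frac{(N-1)(n-1)}2-n\Big(\frac1r-\frac12\Big),
\]
and equality holds for a suitable choice of the phases.
\end{thm}

When $\phi_0=0$ we can also treat $p<1$. For $1\le s\le\infty$ write $\theta=1/s-1/2$, and define $u_l$ and $\gamma_l(s)$ by the table
\[
\begin{array}{c|c|c|c}
l&u_l&\gamma_l(s)\ \text{for}\ s\ge2&\gamma_l(s)\ \text{for}\ s\le2\\ \hline
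1&1&u_1|\theta|&(n-1)\theta\\
2&n/2&u_2|\theta|&\theta\\
3&n-1&u_3|\theta|&\beta(s)-(n-1)\theta
\end{array}
\]
The three rows describe waves of frequency $\lambda$ that concentrate near a sphere, near a belt of width $\lambda^{-1/2}$ around a great circle, and near a circle, respectively. They coincide when $n=2$.

\begin{thm}\label{thm-product}
Let $\phi_0=0$ and let $\phi_1,\dots,\phi_N$ be wave phases. Then
\[
m_c=-\max_{l=1,2,3}\sum_{j=1}^N\gamma_l(p_j).
\]
\end{thm}

Let us compare these theorems with the earlier ones. Take $N=2$. For $r=1$, Theorem \ref{thm-wave} shows that the order $-(n+1)/2$ of \cite{KMST} is sharp, and Theorem \ref{thm-general} shows that for general phases it must be replaced by $-n+1/2$. For $1<r<2$ and $n\ge3$, Theorem \ref{thm-wave} is strictly better than the result of interpolating between \cite{RRS2} and \cite{KMST}. For example, for $L^6\times L^6\to L^3$ on $\R^3$, formula \eqref{RRS} gives $-5/3$, interpolation gives $-4/3$, and the necessary and sufficient condition is $m<-7/6$.

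For $\phi_0=0$ and $p_1<2<p_2$, Kato--Miyachi--Tomita \cite[Theorems 1.4 and 1.5]{KMT3} obtained the order
\[
-\max\{(n-1)a+b,\ a+(n-1)b\},\qquad a=1/2-1/p_2,\quad b=1/p_1-1/2.
\]
They proved its sharpness for wave phases when $p=1$, and left the other cases open. By Theorem \ref{thm-product}, it is sharp for wave phases if $p\le1$ or $n=2$, and in no other case.

All our counterexamples are independent of $x$. They also apply when $L^1$ inputs and $L^\infty$ outputs are replaced by $H^1$ and $BMO$, since each test function has its spectrum in a single annulus. Apart from the second assertion of Theorem \ref{thm-wave} and the cases covered by the papers cited above, we do not decide what happens at $m=m_c$.

The proof starts from the observation that a wave with data in $L^s$, $s>2$, can be large only on a set that is thin in a one-dimensional sense. This reduces the problem to linear estimates for $e^{i|D|}$ on thin sets with data in $L^s$, $s\le2$. The main one is Proposition \ref{key}. We prove it by restricting a wave to the intersection of two unit spheres, where for $n\ge5$ the endpoint Strichartz estimate in dimension $n-2$ can be used. The reduction to three separated cubes in that proof is the broad--narrow argument of Bourgain--Guth \cite{BG}. Multiple intersections of spherical shells were used for other problems in \cite{Cl,HJ}, and other estimates for waves relative to fractal measures can be found in \cite{CHL,IKSTU}.

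The paper is arranged as follows. Section \ref{sec-pre} fixes the notation and describes the kernels. Section \ref{sec-thin} deals with thin sets, and Section \ref{sec-lem} contains two restriction lemmas. In Section \ref{sec-main} we prove the key proposition and the boundedness assertions. The examples that complete the proofs of the three theorems are given in Section \ref{sec-sharp}.

\section{Preliminaries}\label{sec-pre}

\subsection{Basic notations}
We write $B(x,t)$ for the ball with center $x$ and radius $t$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $\|\cdot\|_s=\|\cdot\|_{L^s}$, and $\calF f(\xi)=\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The \emph{spectrum} of $f$ is the support of $\widehat f$. The letters $\lambda,\mu$ denote numbers in $\{1,2,4,\dots\}$, and $M$ denotes a number that can be taken arbitrarily large. The constants implicit in $\lesssim$ and $\approx$ do not depend on $\lambda$, $\mu$, or on the functions and sets being estimated. We write $A\lessapprox B$ if $A\le C_\epsilon\lambda^\epsilon B$ for every $\epsilon>0$.

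Fix a smooth, radial, radially nonincreasing function $\chi$ with $\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. Let $\psi=\chi-\chi(2\,\cdot)\ge0$, $\psi_1=\chi$, and $\psi_\lambda=\psi(\cdot/\lambda)$ for $\lambda\ge2$. For $\phi\in\calP$ we set
\[
W^\phi_\lambda=e^{i\phi(D)}\psi_\lambda(D),\qquad K^\phi_\lambda=\calF^{-1}[e^{i\phi}\psi_\lambda].
\]
We omit $\phi$ when $\phi(\xi)=|\xi|$. The kernel for $-|\xi|$ is $\overline{K_\lambda}$, so linear statements about wave phases need only be proved for $|\xi|$.

\subsection{Kernels of wave operators}
Part (1) of the next lemma is the estimate of Seeger--Sogge--Stein \cite{SSS}; a proof in this form is in \cite[Section 4]{KMT3}. For part (2), see \cite[Lemma 3.1]{KMST}.

\begin{lem}\label{kernel}
$(1)$ If $\phi\in\calP$, then $\|K^\phi_\lambda\|_1\lesssim\lambda^{(n-1)/2}$. For $\lambda\ge2$,
\[
|K^\phi_\lambda(x)|\lesssim\lambda^{\frac{n+1}2}\sum_{\omega}
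\big(1+\lambda|\omega\cdot(x+\nabla\phi(\omega))|+\lambda|x+\nabla\phi(\omega)|^2\big)^{-M},
\]
where $\omega$ runs over $O(\lambda^{(n-1)/2})$ points of $S^{n-1}$.

$(2)$ If $\Psi\in C_0^\infty(\R^n\setminus\{0\})$, then
\[
\big|\calF^{-1}[e^{\pm i|\xi|}\Psi(\xi/\lambda)](x)\big|\lesssim\lambda^{\frac{n+1}2}\big(1+\lambda\big||x|-1\big|\big)^{-M}.
\]
\end{lem}

For the wave phase we need the profile of the kernel as a function of $|x|^2$.

\begin{lem}\label{profile}
For $\lambda\ge2$ we have
\[
K_\lambda(x)=\lambda^{\frac{n+1}2}k_\lambda\big(\lambda(|x|^2-1)\big)+O(\langle x\rangle^{-n-1}),\qquad
k_\lambda(v)=\int e^{-isv}\zeta_\lambda(s)\,ds.
\]
Here $\zeta_\lambda$ is smooth and supported in $[1/4,1]$. As $\lambda\to\infty$, it converges in $C^\infty$ to a function $\zeta_\infty\not\equiv0$ which is a constant multiple of a nonnegative function.
\end{lem}

\begin{proof}
Let $1/2\le|x|\le2$ and $v=|x|^2-1$. The Fourier transform of the surface measure of $S^{n-1}$ equals $\sum_\pm e^{\pm i|z|}a_\pm(|z|)$ away from $z=0$, where $a_\pm$ are classical symbols of order $-(n-1)/2$ with nonzero leading terms. In polar coordinates, therefore,
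\[
K_\lambda(x)=\frac{\lambda^n}{(2\pi)^n}\sum_\pm\int_0^\infty e^{i\lambda\tau(1\pm|x|)}a_\pm(\lambda\tau|x|)\psi(\tau)\tau^{n-1}\,d\tau.
\]
The term with the plus sign is $O(\lambda^{-M})$. The substitution $\tau=(1+|x|)s$ turns the other term into $\lambda^{(n+1)/2}\int e^{-i\lambda sv}Z_\lambda(s,v)\,ds$. The amplitudes $Z_\lambda$ have a fixed compact support in $s$ and converge in $C^\infty$, and their limit at $v=0$ is $cs^{(n-1)/2}\psi(2s)$ with $c\ne0$.

Expand $Z_\lambda$ in $v$ by Taylor's formula and integrate by parts in $s$. Each factor $v$ becomes $-i\lambda^{-1}\partial_s$. We obtain the asserted formula with
\[
\zeta_\lambda(s)=\sum_{\nu=0}^{n}\frac{(-i/\lambda)^\nu}{\nu!}\,\partial_s^\nu\partial_v^\nu Z_\lambda(s,0).
\]
For the remaining $x$, both $K_\lambda(x)$ and the main term are $O(\langle x\rangle^{-n-1})$.
\end{proof}

In particular, $\{k_\lambda\}$ is bounded in $\calS(\R)$ and converges there to $k_\infty=\widehat{\zeta_\infty}$. Moreover,
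\begin{equation}\label{nonzero}
k_\infty(0)\ne0,\qquad
\int_\R k_\infty(\tau^2)\,d\tau=\sqrt\pi\,e^{-i\pi/4}\int s^{-1/2}\zeta_\infty(s)\,ds\ne0.
\end{equation}

\section{Thin sets}\label{sec-thin}

\begin{defn}
Let $w(t)=\max\{t,t^n\}$. For a measurable set $E\subset\R^n$ and a function $g\in L^2_{\mathrm{loc}}(\R^n)$, we define
\[
[E]=\sup_{x\in\R^n,\,t>0}\frac{|E\cap B(x,t)|}{w(t)},\qquad
\calM g(x)=\sup_{t>0}\Big(\frac1{w(t)}\int_{B(x,t)}|g|^2\Big)^{1/2}.
\]
\end{defn}

We always have $[E]\lesssim1$, and we regard $E$ as thin when $[E]$ is small. Since $w(2^\nu/\lambda)\le2^{\nu n}/\lambda$ for $\nu\ge0$, a dyadic decomposition gives, for $F\ge0$,
\begin{equation}\label{tail}
\int\lambda^n\langle\lambda(x-y)\rangle^{-n-1}F(y)\,dy\lesssim\lambda^{n-1}\sup_{t>0}\frac1{w(t)}\int_{B(x,t)}F.
\end{equation}

\begin{lem}\label{basic}
Let $g\in L^\infty(\R^n)$, $g\ne0$.

$(1)$ For every ball, $\int_{B(x,t)}|g|^2(\calM g)^{-2}\le2^nw(t)$.

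$(2)$ If the spectrum of $g$ lies in $\{|\xi|\le2\lambda\}$, then $|g|^2\lesssim\lambda^{n-1}(\calM g)^2$, and
$\|g\|_{L^s(E)}\lesssim(\lambda^{n-1}[E])^{1/s}\|g\|_s$ for $1\le s<\infty$.
\end{lem}

\begin{proof}
On $B(x,t)$ we have $(\calM g)^2\ge w(2t)^{-1}\int_{B(x,t)}|g|^2$, which gives (1). In (2) we have $|g|^s\lesssim\lambda^n\langle\lambda\,\cdot\rangle^{-n-1}*|g|^s$, and we apply \eqref{tail} to $F=|g|^2$ and to $F=\ichi_E$.
\end{proof}

\begin{prop}\label{maximal}
If $\phi\in\calP$ and $2<s\le\infty$, then
\[
\|\calM W^\phi_\lambda f\|_{L^s(E)}\lesssim[E]^{1/s}\|f\|_s.
\]
\end{prop}

\begin{proof}
The Vitali covering lemma gives $|E\cap\{\calM g>\tau\}|\lesssim[E]\tau^{-2}\|g\|_2^2$, and $W^\phi_\lambda$ is bounded on $L^2$. By the Marcinkiewicz theorem it remains to prove
\begin{equation}\label{morrey}
\int_{B(x,t)}|W^\phi_\lambda f|^2\lesssim w(t)\qquad\text{if }\|f\|_\infty\le1.
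\end{equation}
Covering large balls by unit balls, we may assume $t\le1$. For $t\le1/\lambda$, \eqref{morrey} follows from $\|K^\phi_\lambda\|_1\lesssim\lambda^{(n-1)/2}$. For $1/\lambda<t\le1$ we use the exceptional set of \cite{SSS}. Let
\[
P_t(\omega)=\{z:|\omega\cdot(z+\nabla\phi(\omega))|+|z+\nabla\phi(\omega)|^2\le t\},\qquad
P_t=\bigcup_{\omega\in S^{n-1}}P_t(\omega).
\]
By Euler's identity, $\omega'\cdot(\nabla\phi(\omega')-\nabla\phi(\omega))=O(|\omega-\omega'|^2)$. Hence $P_t(\omega)\subset P_{Ct}(\omega')$ if $|\omega-\omega'|\le t^{1/2}$. Since $|P_t(\omega)|\lesssim t^{(n+1)/2}$, it follows that $|P_{5t}|\lesssim t$. We also have $P_t+B(0,t)\subset P_{5t}$ and, by Lemma \ref{kernel} (1),
\[
\int_{\R^n\setminus P_t}|K^\phi_\lambda|\lesssim\lambda^{(n-1)/2}(\lambda t)^{-M}\le t^{-(n-1)/2}.
\]
Put $f_1=f\ichi_{x-P_{5t}}$. Then $\|W^\phi_\lambda f_1\|_2^2\lesssim t$, while $|W^\phi_\lambda(f-f_1)|\lesssim t^{-(n-1)/2}$ on $B(x,t)$. This proves \eqref{morrey}.
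\end{proof}

\section{Lemmas}\label{sec-lem}

In this section $n\ge3$, $\lambda\ge2$, and $k=k_\lambda$. From now on we use the numbers
\begin{equation}\label{qkappa}
(q,\kappa)=(3,1)\quad\text{if }n=3,\qquad (q,\kappa)=\Big(4,\frac2{n-2}\Big)\quad\text{if }n\ge4.
\end{equation}
Note that $q=2(d_n-1)$, so that $q'$ is the break point of $\beta$. For $n\ge4$ we also put $\tilde q=2/(1-\kappa)=2(n-2)/(n-4)\in(2,\infty]$.

\begin{lem}\label{radon}
Let $n\ge4$. For $g\in L^2(S^{n-2})$ define
\[
\mathcal Rg(t,z)=\int_{S^{n-2}}k(t-z\cdot\omega)g(\omega)\,d\omega,\qquad(t,z)\in\R\times\R^{n-1}.
\]
Then $\|\mathcal Rg\|_{L^{\tilde q}(\R\times\{|z|\ge b\})}\lesssim b^{-\kappa/2}\|g\|_2$ for all $b>0$.
\end{lem}

\begin{proof}
Let $G(z)=\int e^{iz\cdot\omega}g(\omega)\,d\omega$. Then $\mathcal Rg(t,z)=\int e^{-ist}\zeta_\lambda(s)G(sz)\,ds$. The inequalities of Hausdorff--Young and H\"older give
\begin{equation}\label{HY}
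\|\mathcal Rg(\cdot,z)\|_{L^{\tilde q}(\R)}\lesssim\Big(\int_{1/4}^1|G(sz)|^2\,ds\Big)^{1/2}.
\end{equation}

Let $n=4$. In cylindrical coordinates on $S^2$ with axis $z$, we have $G(sz)=\int_{-1}^1e^{is|z|\tau}g_0(\tau)\,d\tau$ with $\|g_0\|_2\lesssim\|g\|_2$. By Plancherel's theorem the right hand side of \eqref{HY} is $\lesssim|z|^{-1/2}\|g\|_2$, as required.

Let $n\ge5$. By finite decompositions we may assume that $g$ is supported within distance $1/10$ of a point $\omega_0$, and we may restrict $z/|z|$ to lie within distance $1/10$ of a point $\omega_1$ of $S^{n-2}$. Choose a unit vector $e$ with $|e\cdot\omega_0|,|e\cdot\omega_1|\ge1/\sqrt2$, and write $z=\tau e+y$ with $y\in e^\perp\cong\R^{n-2}$. Then $|\tau|\ge|z|/2$, and $|e\cdot\omega|\ge1/2$ on the support of $g$. Writing the sphere as a graph over $e^\perp$, we have
\[
G(\tau e+\cdot)=U(\tau)g_0,\qquad U(\tau)=e^{\pm i\tau\sqrt{1-|D|^2}}\Psi(D),
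\]
where $\|g_0\|_2\lesssim\|g\|_2$ and $\Psi\in C_0^\infty(\{|\xi|<1\})$ is fixed. The operators $U(\tau)$ are uniformly bounded on $L^2(\R^{n-2})$, and stationary phase gives $\|U(\tau)U(\tau')^*\|_{L^1\to L^\infty}\lesssim|\tau-\tau'|^{-(n-2)/2}$. Since $(n-2)/2>1$, these two facts imply the endpoint Strichartz estimate of Keel--Tao \cite[Theorem 1.2]{KT}:
\[
\int_\R\|G(\tau e+\cdot)\|_{L^{\tilde q}(e^\perp)}^2\,d\tau\lesssim\|g\|_2^2.
\]
For fixed $\tau$, Minkowski's inequality now bounds the $L^{\tilde q}_y$ norm of the right hand side of \eqref{HY} by
\[
C\Big(\int_{1/4}^1\|G(s\tau e+\cdot)\|_{L^{\tilde q}(e^\perp)}^2\,ds\Big)^{1/2}\lesssim|\tau|^{-1/2}\|g\|_2.
\]
Finally, the $L^{\tilde q}$ norm of $|\tau|^{-1/2}$ on $\{|\tau|\ge b/2\}$ is $Cb^{1/\tilde q-1/2}=Cb^{-\kappa/2}$.
\end{proof}

We apply this to the operator
\[
Ah(y)=\int_{\R^n}k\big(\lambda(|x-y|^2-1)\big)h(x)\,dx,
\]
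restricted to the intersection of two spherical shells.

\begin{lem}\label{trace}
Let $\epsilon>0$ and $C_0\ge2$. Suppose that $|x_+-x_-|=2a$ with $\lambda^{-1/2+\epsilon}\le a\le1/10$, and that $h$ vanishes outside $\{x:a/C_0\le|x-x_+|\le a/2\}$. Put $\Omega(y)=\prod_\pm|k(\lambda(|y-x_\pm|^2-1))|$. Then
\begin{align*}
\int|Ah|\,\Omega\,dy&\lesssim\lambda^{-5/2}a^{-2}\|h\|_1&&\text{if }n=3,\\
\int|Ah|^2\,\Omega\,dy&\lesssim\lambda^{\kappa-n}a^{-2-\kappa}\|h\|_{2/(1+\kappa)}^2&&\text{if }n\ge4,
\end{align*}
with constants depending only on $n$, $\epsilon$, and $C_0$.
\end{lem}

\begin{proof}
We may assume $x_\pm=(\pm a,0,\dots,0)$. Write $x=(x_1,\bar x)$ and $y=(y_1,R\omega)$ with $R>0$ and $\omega\in S^{n-2}$. We use the coordinates
\[
v_\pm=|y-x_\pm|^2-1=(y_1\mp a)^2+R^2-1,\qquad
dy=\frac{R^{n-3}}{8a}\,dv_+\,dv_-\,d\omega.
\]
Let $c>0$ be small in terms of $C_0$. Since $\lambda a^2\ge\lambda^{2\epsilon}$, the integral of $\Omega$ over $\{\max|v_\pm|>ca^2\}$ is $O(\lambda^{-M})$. As $|Ah|\lesssim\|h\|_1$, this region can be discarded.

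Let $|v_\pm|\le ca^2$. Then $|y_1|=|v_--v_+|/(4a)\le ca/2$ and $1/2\le R\le2$. For $|x-x_+|\le a/2$ we have
\[
|x-y|^2-1=t(x)-2R\,\bar x\cdot\omega,\qquad
t(x)=|x|^2-a^2-2x_1y_1+\frac{v_++v_-}2,
\]
with $t(x)=|x|^2-a^2+O(ca^2)$ and $\partial t/\partial x_1=2(x_1-y_1)\approx a$.

If $h(x)\ne0$ and $|\bar x|\le ca^2$, then $|x_1-a|\ge a/(2C_0)$, and so $\big||x-y|^2-1\big|\ge a^2/(4C_0)$. This part of $h$ contributes $O(\lambda^{-M}\|h\|_1)$ to $Ah(y)$ and can also be discarded. Thus we may assume that $z=2\lambda R\bar x$ satisfies $|z|\ge c\lambda a^2$ wherever $h(x)\ne0$.

Let $n=3$. The set of $\omega\in S^1$ for which $z\cdot\omega$ lies in a given unit interval has length $\lesssim|z|^{-1/2}$. Hence
\[
\int_{S^1}|Ah(y_1,R\omega)|\,d\omega\lesssim(\lambda a^2)^{-1/2}\|h\|_1.
\]
Let $n\ge4$. For $g\in L^2(S^{n-2})$ we have
\[
\int Ah(y_1,R\omega)g(\omega)\,d\omega=\int h(x)\,\mathcal Rg(\lambda t(x),2\lambda R\bar x)\,dx.
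\]
The map $x\mapsto(\lambda t(x),2\lambda R\bar x)$ is injective on $\{|x-x_+|\le a/2\}$ and has Jacobian $\approx\lambda^na$. Lemma \ref{radon} and H\"older's inequality therefore give
\[
\int_{S^{n-2}}|Ah(y_1,R\omega)|^2\,d\omega\lesssim(\lambda^na)^{\kappa-1}(\lambda a^2)^{-\kappa}\|h\|_{2/(1+\kappa)}^2.
\]
In both cases, integration against $a^{-1}|k(\lambda v_+)k(\lambda v_-)|\,dv_+dv_-$ produces a further factor $\lambda^{-2}a^{-1}$. Since $(n-2)\kappa=2$ for $n\ge4$, the lemma follows.
\end{proof}

\section{Main results}\label{sec-main}

\subsection{Key proposition for Theorems \ref{thm-wave} and \ref{thm-product}}

\begin{prop}\label{key}
Let $n\ge3$ and let $q,\kappa$ be as in \eqref{qkappa}. If $h$ vanishes outside $E$, then
\[
\|W_\lambda h\|_q^q\lessapprox\big(\lambda^{n/2}[E]\big)^{q-2}\big(\lambda^{n-1}[E]\big)^\kappa\|h\|_q^q.
\]
\end{prop}

\begin{proof}
Write $\eta=[E]$ and $\Lambda=(\lambda^{n/2}\eta)^{q-2}(\lambda^{n-1}\eta)^\kappa$. Thus $\Lambda=\lambda^{7/2}\eta^2$ if $n=3$, and $\Lambda=\lambda^{n+2+\kappa}\eta^{2+\kappa}$ if $n\ge4$. Since $\eta\lesssim1$ and $\kappa\le1$, we have $\eta^{q-1}\lesssim\Lambda$. The case $\lambda=1$ therefore follows from Lemma \ref{basic} (2) by duality.

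Let $\lambda\ge2$. By H\"older's inequality and \eqref{tail},
\[
\big\|\langle\cdot\rangle^{-n-1}*|h|\big\|_q^q\lesssim\eta^{q-1}\|h\|_q^q\lesssim\Lambda\|h\|_q^q.
\]
So we may change the kernel by $O(\langle x\rangle^{-n-1})$ whenever we wish. In particular we can truncate it to $B(0,2)$, and it suffices to treat $h$ supported in a cube $Q_0$ of diameter $1/10$. We can also pass between $W_\lambda$ and $\widetilde W=\lambda^{(n+1)/2}A$, by Lemma \ref{profile}. Fix a small $\epsilon>0$ and a large integer $L$, and write $h_Q=h\ichi_Q$ for cubes $Q\subset Q_0$.

\emph{Small cubes.}
Let $Q$ have side $\rho\le L\lambda^{-1/2+\epsilon}$. By Plancherel's theorem and the dual form of Lemma \ref{basic} (2),
\[
\|W_\lambda h_Q\|_2^2\lesssim\min\{1,\lambda^{n-1}\eta\}\|h_Q\|_2^2\le(\lambda^{n-1}\eta)^\kappa\|h_Q\|_2^2.
\]
Also $\|W_\lambda h_Q\|_\infty\lesssim\lambda^{(n+1)/2}\|h_Q\|_1$. Since $|E\cap Q|\lesssim\eta\rho$, H\"older's inequality gives $\|h_Q\|_1^{q-2}\|h_Q\|_2^2\lesssim(\eta\rho)^{q-2}\|h_Q\|_q^q$. Hence
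\begin{equation}\label{small}
\|\widetilde Wh_Q\|_q^q\le C_L\lambda^{2\epsilon}\Lambda\|h_Q\|_q^q.
\end{equation}

\emph{Large cubes.}
Let $Q$ have side $\rho>L\lambda^{-1/2+\epsilon}$, and divide it into $L^n$ congruent cubes $Q'$. We call a triple $(Q_1,Q_2,Q_3)$ of these \emph{admissible} if
\[
\rho/L\le|x^1-x^2|\le|x^2-x^3|/4\qquad\text{for all }x^1\in Q_1,\ x^2\in Q_2,\ x^3\in Q_3.
\]

There is a constant $C_1$, depending only on $n$, such that any family of more than $C_1$ of the cubes $Q'$ contains an admissible triple. To see this, select from the family a large number $C_2(n)$ of cubes whose centers are $100\sqrt n\rho/L$-separated. Let $\Delta$ be the diameter of this set of centers. By the pigeonhole principle two centers $c_1,c_2$ satisfy $|c_1-c_2|\le\Delta/20$. Some center $c_3$ satisfies $|c_2-c_3|\ge\Delta/2$. The corresponding cubes have diameter at most $\Delta/100$, so they form an admissible triple.

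Given $y$, call $Q'$ significant if $|\widetilde Wh_{Q'}(y)|\ge\frac12L^{-n}|\widetilde Wh_Q(y)|$. If at most $C_1$ cubes are significant, then $|\widetilde Wh_Q(y)|\le2C_1\max_{Q'}|\widetilde Wh_{Q'}(y)|$. Otherwise three significant cubes form an admissible triple. Therefore
\[
|\widetilde Wh_Q|^q\le(2C_1)^q\sum_{Q'}|\widetilde Wh_{Q'}|^q
+C_L\sum_{\text{admissible}}|\widetilde Wh_{Q_1}|^{q-2}|\widetilde Wh_{Q_2}||\widetilde Wh_{Q_3}|.
\]

Consider one term of the last sum. In the integrals defining $\widetilde Wh_{Q_2}$ and $\widetilde Wh_{Q_3}$ we move the absolute values inside. For each $x_+\in Q_2$ and $x_-\in Q_3$, Lemma \ref{trace} applies to $h_{Q_1}$ with $C_0=\sqrt nL$ and $2\rho/L\le a\le\sqrt n\rho/2$. If $n=3$, the integral of the term is thus at most a constant times
\[
\lambda^{6}\lambda^{-5/2}\rho^{-2}\|h_Q\|_1^3\lesssim\lambda^{7/2}\rho^{-2}(\eta\rho)^2\|h_Q\|_3^3=\Lambda\|h_Q\|_3^3.
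\]
If $n\ge4$, it is at most a constant times
\begin{align*}
\lambda^{2(n+1)}\lambda^{\kappa-n}\rho^{-2-\kappa}\|h_Q\|_{2/(1+\kappa)}^2\|h_Q\|_1^2
&\lesssim\lambda^{n+2+\kappa}\rho^{-2-\kappa}(\eta\rho)^{2+\kappa}\|h_Q\|_4^4\\
&=\Lambda\|h_Q\|_4^4.
\end{align*}
We have shown that
\begin{equation}\label{large}
\|\widetilde Wh_Q\|_q^q\le(2C_1)^q\sum_{Q'}\|\widetilde Wh_{Q'}\|_q^q+C_{L,\epsilon}\Lambda\|h_Q\|_q^q.
\end{equation}

Starting from $Q_0$, iterate \eqref{large} until \eqref{small} applies. The number $S$ of steps satisfies $L^S\le\lambda$. Since $C_1$ does not depend on $L$, we can choose $L=L(n,\epsilon)$ so that $(2C_1)^{qS}\le\lambda^\epsilon$. This gives $\|\widetilde Wh\|_q^q\le C_\epsilon\lambda^{3\epsilon}\Lambda\|h\|_q^q$.
\end{proof}

\subsection{Products of waves}
For $1\le s\le\infty$, let $\gamma(s,\cdot)$ be the continuous function on $[0,n-1]$ which is constant on $[0,u_1]$, is affine on $[u_1,u_2]$ and on $[u_2,u_3]$, and satisfies $\gamma(s,u_l)=\gamma_l(s)$.

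\begin{lem}\label{linear}
Let $1\le s\le2$, $0\le u\le n-1$, $[E]\lesssim\lambda^{-u}$, and $\mu\le\lambda$. Then, uniformly in $u$,
\[
\|W^\phi_\mu f\|_{L^s(E)}\lessapprox
\begin{cases}
\lambda^{\gamma(s,u)}\|f\|_s&\text{if $\phi$ is a wave phase},\\
\lambda^{(n-u)(1/s-1/2)}\|f\|_s&\text{if }\phi\in\calP.
\end{cases}
\]
\end{lem}

\begin{proof}
For $s=2$ both estimates follow from Plancherel's theorem. For $s=1$ the operator norm is at most $I=\sup_y\int_E|K^\phi_\mu(x-y)|\,dx$. If $\mu=1$, then $I\lesssim[E]$ by Lemma \ref{basic} (2). If $\mu\ge2$, then $K^\phi_\mu(x)=O(\langle x\rangle^{-n-1})$ outside a fixed ball, and $\|K^\phi_\mu\|_2\lesssim\mu^{n/2}$. In both cases $I\lesssim\lambda^{(n-u)/2}$, by the Cauchy--Schwarz inequality and \eqref{tail}. Interpolation gives the second estimate.

Now let $\phi$ be a wave phase. Lemma \ref{kernel} and \eqref{tail} give
\[
I\lesssim\min\{\lambda^{(n-1)/2},\lambda^{(n+1)/2-u}\}=\lambda^{\gamma(1,u)}.
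\]
If $u\le n/2$, then $\gamma(s,u)$ is affine in $1/s\in[1/2,1]$, and interpolation finishes the proof.

If $u>n/2$, then $n\ge3$, and $\gamma(s,u)$ is affine in $1/s$ on $[1/2,1/q']$ and on $[1/q',1]$. It remains to treat $s=q'$. The dual form of Proposition \ref{key} gives the exponent
\[
\frac{(q-2)(n/2-u)+\kappa(n-1-u)}q.
\]
This is affine in $u$. At $u=n/2$ it equals $1/2-1/q=\gamma_2(q')$, and at $u=n-1$ it equals $-(n-2)(1/2-1/q)=\gamma_3(q')$. Hence it is $\gamma(q',u)$.
\end{proof}

\begin{prop}\label{product}
Let $j$ run over a finite set. Let $1\le p_j\le\infty$, $1/s=\sum_j1/p_j$, $\lambda_j\le\lambda$, $f_j\in\calS$, and $g_j=e^{i\phi_j(D)}\chi(D/\lambda_j)f_j$. Then
\[
\Big\|\prod_jg_j\Big\|_s\lessapprox\lambda^\Gamma\prod_j\|f_j\|_{p_j},
\]
where $\Gamma=\max_l\sum_j\gamma_l(p_j)$ if all $\phi_j$ are wave phases, and
\begin{equation}\label{Gamma-general}
\Gamma=\max_{0\le u\le n-1}\bigg\{u\sum_j\Big(\frac12-\frac1{p_j}\Big)+n\sum_{p_j<2}\Big(\frac1{p_j}-\frac12\Big)\bigg\}
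\end{equation}
for arbitrary $\phi_j\in\calP$.
\end{prop}

\begin{proof}
We may assume that no $g_j$ vanishes identically. Put
\[
\Theta=1+\sum_{p_j>2}|g_j|^2(\calM g_j)^{-2}.
\]
By Lemma \ref{basic}, $1\le\Theta\lesssim\lambda^{n-1}$ and $\int_{B(x,t)}\Theta\lesssim w(t)$ for every ball. Hence $\R^n$ is the union of $O(1+\log\lambda)$ sets $E=\{2^\nu\le\Theta<2^{\nu+1}\}$, and each of them satisfies $[E]\lesssim2^{-\nu}$. Fix one, and choose $u\in[0,n-1]$ with $\lambda^u\approx2^\nu$.

Note that $g_j=\sum_{\mu\le\lambda_j}W^{\phi_j}_\mu f_j$. If $p_j>2$, then $|g_j|\lesssim\lambda^{u/2}\calM g_j$ on $E$, and Proposition \ref{maximal} yields
\[
\|g_j\|_{L^{p_j}(E)}\lessapprox\lambda^{u(1/2-1/p_j)}\|f_j\|_{p_j}\le\lambda^{\gamma(p_j,u)}\|f_j\|_{p_j}.
\]
If $p_j\le2$, we estimate $\|g_j\|_{L^{p_j}(E)}$ by Lemma \ref{linear}. H\"older's inequality on $E$ now gives the exponent in braces in \eqref{Gamma-general} for arbitrary phases. For wave phases it gives $\sum_j\gamma(p_j,u)$, whose maximum is attained at one of $u_1,u_2,u_3$. Summing over the sets $E$ completes the proof.
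\end{proof}

\subsection{Proof of boundedness below the critical order}
We use the decomposition of Coifman--Meyer \cite{CM}. Write $\sigma\in S^m_{1,0}$ as a sum of smooth dyadic pieces $\sigma_\lambda$ supported in $\{|\boldsymbol{\xi}|\le\lambda\}$, with $|\boldsymbol{\xi}|\approx\lambda$ on the support if $\lambda\ge2$. Expansion in a Fourier series on $[-\pi\lambda,\pi\lambda]^{Nn}$ gives
\[
\sigma_\lambda(x,\boldsymbol{\xi})=\lambda^m\sum_{\boldsymbol{\nu}\in(\Z^n)^N}c_{\lambda,\boldsymbol{\nu}}(x)\prod_{j=1}^Ne^{i\nu_j\cdot\xi_j/\lambda}\chi(\xi_j/\lambda),\qquad
\|c_{\lambda,\boldsymbol{\nu}}\|_\infty\lesssim\langle\boldsymbol{\nu}\rangle^{-M}.
\]
The exponentials only translate the functions $f_j$, and $\|\cdot\|_p^{\min\{1,p\}}$ is subadditive. Hence $m_c\ge-\Gamma$ as soon as
\begin{equation}\label{single}
\Big\|e^{i\phi_0(D)}\prod_{j=1}^Ne^{i\phi_j(D)}\chi(D/\lambda)f_j\Big\|_p\lessapprox\lambda^\Gamma\prod_{j=1}^N\|f_j\|_{p_j}.
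\end{equation}
If $\phi_0=0$, this is Proposition \ref{product}, and we obtain the lower bound for $m_c$ in Theorem \ref{thm-product}.

Now let $p\ge1$. The product in \eqref{single} has its spectrum in $\{|\xi|\le2^N\lambda\}$. Pairing the function on the left of \eqref{single} with $f_0\in\calS$, we obtain the integral of this product against $e^{i\phi_0(-D)}\chi(D/(2^N\lambda))f_0$. So \eqref{single} follows from Proposition \ref{product} with the indices $j=0,\dots,N$ and $s=1$.

It remains to compute $\Gamma$. At most one of $p_0,\dots,p_N$ is less than $2$. With $b=1/r-1/2\in[0,1/2]$, we have
\[
\sum_{j=0}^N\Big(\frac12-\frac1{p_j}\Big)=\frac{N-1}2,\qquad\sum_{p_j<2}\Big(\frac1{p_j}-\frac12\Big)=b.
\]
Thus \eqref{Gamma-general} equals $(N-1)(n-1)/2+nb$, which proves the inequality of Theorem \ref{thm-general}. For wave phases, the sums $\Gamma_l=\sum_{j=0}^N\gamma_l(p_j)$ are
\begin{gather*}
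\Gamma_1=\frac{N-1}2+nb,\qquad\Gamma_2=\frac{n(N-1)}4+\frac{n+2}2b,\\
\Gamma_3=\frac{(N-1)(n-1)}2+\beta(r).
\end{gather*}
We have $\Gamma_2-\Gamma_1=(n-2)(N-1-2b)/4\ge0$. Since $d_n\le(n+2)/2$, we also have $\beta(r)\ge\frac{n+2}2b-\frac{n-2}4$, and so $\Gamma_3-\Gamma_2\ge(N-2)(n-2)/4\ge0$. Therefore $m_c\ge-\Gamma_3$, which is the lower bound in Theorem \ref{thm-wave}.

\section{Sharpness of the orders}\label{sec-sharp}

In this section $\lambda$ is large, and we write $x=(x',x'')\in\R^2\times\R^{n-2}$.

\subsection{Test functions}
Let $\delta=L/\lambda$, where $L$ is a large constant. Define
\begin{align*}
Y_1&=\{(\sqrt{1-|x''|^2},x''):x''\in\delta\Z^{n-2},\ |x''|\le1/2\},\\
Y_2&=\{(R,x'')\in Y_1:|x''|\le\lambda^{-1/2}\},\qquad Y_3=\{(a,0)\},\\
X_l&=\{(R\cos\vartheta,R\sin\vartheta,x''):(R,x'')\in Y_l,\ \vartheta\in\delta\Z,\ |\vartheta|\le1/100\}.
\end{align*}
Unless otherwise stated, $a=1$ for $n\le3$ and $a=1/2$ for $n\ge4$. The set $X_l$ is $\delta/4$-separated, and
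\[
\# Y_l\approx\lambda^{n-1-u_l},\qquad\# X_l\approx\lambda^{n-u_l}.
\]

\begin{lem}\label{coherent}
Let $1\le s<2$, $l\in\{1,2,3\}$, and let $\phi$ be a wave phase. There is $f\in\calS$ with spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$ such that $\|f\|_s\lesssim1$ and
\[
|e^{i\phi(D)}f|\gtrsim\lambda^{\gamma_l(s)+u_l/s}\quad\text{on }X_l.
\]
If $n\ge3$, $l=3$, and $s=q'$, the right hand side can be multiplied by $(\log\lambda)^{1/q}$.
\end{lem}

\begin{proof}
We take $f=\psi_\lambda(D)h$ with $h$ bounded, compactly supported, and $\|h\|_s=1$. We must estimate $W_\lambda h$ from below.

For $l=1,2$, let $h=|F_l|^{-1/s}\ichi_{F_l}$, where $c$ is small and
\[
F_1=B(0,c/\lambda),\qquad F_2=\{y:|y'|\le c/\lambda,\ |y''|\le c\lambda^{-1/2}\}.
\]
For $x\in X_l$ and $y\in F_l$ we have $|x-y|^2-1=|y|^2-2x\cdot y=O(c/\lambda)$. By Lemma \ref{profile} and \eqref{nonzero}, $|W_\lambda h|\gtrsim\lambda^{(n+1)/2}|F_l|^{1/s'}$ on $X_l$. This is the assertion, because $|F_1|\approx\lambda^{-n}$ and $|F_2|\approx\lambda^{-(n+2)/2}$. If $n=2$, the case $l=3$ is the same as the case $l=1$.

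Let $l=3$ and $n\ge3$. Put $x_\vartheta=(a\cos\vartheta,a\sin\vartheta,0)$ and
\[
V(y)=\int_{-\pi}^\pi K_\lambda(x_\vartheta-y)\,d\vartheta.
\]
This function is invariant under rotations of $y'$. We can therefore choose $h$ with the same invariance and with $|\int Vh|\ge\|V\|_{s'}/2$. Then $W_\lambda h(x_\vartheta)=(2\pi)^{-1}\int Vh$ for every $\vartheta$. Since $\gamma_3(s)+u_3/s=(n-1)/2+\beta(s)$, it suffices to prove
\begin{equation}\label{Vnorm}
\|V\|_{s'}\gtrsim\lambda^{(n-1)/2+\beta(s)},
\end{equation}
with the additional logarithmic factor when $s'=q$.

Put $t=|y'|$ and $v=\lambda((t-a)^2+|y''|^2-1)$. By Lemma \ref{profile},
\[
V(y)=\lambda^{\frac{n+1}2}\int_{-\pi}^\pi k_\lambda\big(v+4\lambda at\sin^2(\vartheta/2)\big)\,d\vartheta+O(1).
\]
Let $t\le1/2$ and $\lambda t\to\infty$. By dominated convergence, the integral multiplied by $(\lambda at)^{1/2}$ tends to $\int_\R k_\infty(v+\tau^2)\,d\tau$, uniformly for $|v|\le1$. So by \eqref{nonzero} there are $c,C>0$ such that
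\[
|V(y)|\gtrsim\lambda^{\frac{n+1}2}(\lambda t)^{-1/2}\qquad\text{if }|v|\le c\text{ and }C/\lambda\le t\le1/2.
\]
Taking $t=C/\lambda$ gives \eqref{Vnorm} for $s=1$.

For fixed $y'$ with $C/\lambda\le t\le1/2$, the set of $y''$ with $|v|\le c$ has measure
\[
\approx\lambda^{-1}\big(1-(t-a)^2\big)^{(n-4)/2}\approx\lambda^{-1}t^{d_n-3},
\]
by our choice of $a$. Hence, for $s>1$,
\[
\|V\|_{s'}\gtrsim\lambda^{\frac{n+1}2}\Big(\lambda^{-1}\int_{C/\lambda}^{1/2}(\lambda t)^{-s'/2}t^{d_n-2}\,dt\Big)^{1/s'}.
\]
The part $t\approx1$ gives $\lambda^{n/2-1/s'}$, and the part $t\approx1/\lambda$ gives $\lambda^{(n+1)/2-d_n/s'}$. Together they prove \eqref{Vnorm}. If $s'=q=2(d_n-1)$, the integrand is a multiple of $1/t$, and we gain the factor $(\log\lambda)^{1/q}$.
\end{proof}

For exponents $s\ge2$ we use Khintchine's inequality, as in \cite[Section 7]{KMT1}. Here the random coefficients are attached to points of the physical space.

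\begin{lem}\label{random}
Let $\widehat\varphi\in C_0^\infty(\R^n)$ be supported in the cone $\mathcal C=\{\xi:|\xi\cdot e_2|>3|\xi|/4\}$, where $e_2=(0,1,0,\dots,0)$. Let $\varepsilon_z$, $z\in X_l$, be independent and uniformly distributed on the unit circle. For a wave phase $\phi$, put
\[
f=e^{-i\phi(D)}\sum_{z\in X_l}\varepsilon_z\varphi(\lambda(\cdot-z)).
\]
Then $(\bbE\|f\|_s^{N+1})^{1/(N+1)}\lesssim\lambda^{-u_l/2}$ for $2\le s<\infty$. For $s=\infty$ the same holds with $\lessapprox$. If $l=3$, both $a=1$ and $a=1/2$ are allowed.
\end{lem}

\begin{proof}
Let $F=e^{-i\phi(D)}[\varphi(\lambda\,\cdot)]$ and $\Sigma=\{x:1/2\le|x|\le2,\ |x\cdot e_2|\ge|x|/2\}$. If $x\notin\Sigma$ and $\xi\in\mathcal C$, then $|x\pm\xi/|\xi||\gtrsim\langle x\rangle$. Integration by parts and Lemma \ref{kernel} (2) give
\[
|F(x)|^2\lesssim\lambda^{1-n}\big(1+\lambda\big||x|^2-1\big|\big)^{-2}\ichi_\Sigma(x)+\lambda^{-M}\langle x\rangle^{-M}.
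\]
Fix $y$ and one of the arcs $z(\vartheta)=(R\cos\vartheta,R\sin\vartheta,x'')$, $|\vartheta|\le1/100$. Suppose $y-z(\vartheta)\in\Sigma$ for one value of $\vartheta$. Then on the whole arc $|(y-z(\vartheta))\cdot e_2|\ge1/5$ and $|y-z(\vartheta)|\le3$, so that $\big|\frac d{d\vartheta}|y-z(\vartheta)|^2\big|\gtrsim1$. Summing over $\vartheta\in\delta\Z$ and then over the arcs, we obtain
\[
\sum_{z\in X_l}|F(y-z)|^2\lesssim\lambda^{1-n}\,\#Y_l\,\langle y\rangle^{-M}\approx\lambda^{-u_l}\langle y\rangle^{-M}.
\]
For $s<\infty$ the assertion follows from the inequalities of Minkowski and Khintchine, applied to the moment of order $\max\{s,N+1\}$. For $s=\infty$ we use Bernstein's inequality $\|f\|_\infty\lesssim\lambda^{n/\tilde s}\|f\|_{\tilde s}$ with $\tilde s$ large.
\end{proof}

\subsection{Completion of the proofs}
Suppose that $T^\Phi_\sigma$ is bounded for all $x$-independent $\sigma\in S^m_{1,0}$. These symbols form a Fr\'echet space, on which the operator norm is lower semicontinuous by Fatou's lemma. By Baire's theorem, the operator norm is bounded on bounded sets of symbols. We apply this to the family $\lambda^m\prod_j\Psi(\xi_j/\lambda)$, where $\Psi\in C_0^\infty(\R^n\setminus\{0\})$ equals $1$ on a large annulus. We obtain
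\begin{equation}\label{test}
\Big\|e^{i\phi_0(D)}\prod_{j=1}^Ng_j\Big\|_p\lesssim\lambda^{-m}\prod_{j=1}^N\|f_j\|_{p_j},\qquad g_j=e^{i\phi_j(D)}f_j,
\end{equation}
for all $f_j\in\calS$ with spectrum in $\{|\xi|\approx\lambda\}$.

\begin{proof}[End of the proof of Theorem \ref{thm-product}]
Fix $l$. Take $\varphi$ with $\varphi(0)=1$ and with $\widehat\varphi\in C_0^\infty$ supported near $e_2$. Choose $L\ge4$ so large that $\sum_{z'\in X_l\setminus\{z\}}|\varphi(\lambda(z-z'))|\le1/2$ for all $z\in X_l$. If $p_j<2$, let $f_j$ be given by Lemma \ref{coherent}. If $p_j\ge2$, let $f_j$ be $\lambda^{u_l/2}$ times a suitable realization of the function of Lemma \ref{random}. In both cases
\[
\|f_j\|_{p_j}\lessapprox1,\qquad|g_j|\gtrsim\lambda^{\gamma_l(p_j)+u_l/p_j}\quad\text{on }X_l.
\]
The function $G=\prod_jg_j$ has its spectrum in $B(0,C\lambda)$, and $X_l$ is $1/\lambda$-separated. The Plancherel--P\'olya inequality, which holds for $0<p\le\infty$ (see \cite[Section 1.3]{Tr}), gives
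\[
\|G\|_p\gtrsim\lambda^{-n/p}\|G\|_{\ell^p(X_l)}\gtrsim\lambda^{\sum_j\gamma_l(p_j)}.
\]
Letting $\lambda\to\infty$ in \eqref{test}, we find $m\le-\sum_j\gamma_l(p_j)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-wave}]
Since $\phi_0$ is even, \eqref{test} implies
\begin{equation}\label{form}
\Big|\int\prod_{j=0}^Ng_j\,dx\Big|\lesssim\lambda^{-m}\prod_{j=0}^N\|f_j\|_{p_j},\qquad g_0=e^{i\phi_0(D)}f_0.
\end{equation}
If $r=2$, put $J=\{0,\dots,N\}$ and $H=1$. If $r<2$, let $j_*$ be the index with $p_{j_*}=r$, and put $J=\{0,\dots,N\}\setminus\{j_*\}$. In this case let $f_{j_*}$ be given by Lemma \ref{coherent} with $l=3$, and put $H=g_{j_*}$. In either case $\#J\ge2$, we have $p_j\ge2$ for $j\in J$, and the spectrum of $H$ lies in $B(0,3\lambda)$.

Fix $j_0\in J$ and a large constant $R$. For $j\in J\setminus\{j_0\}$, choose $\varphi_j\in\calS$ with $\varphi_j(0)=1$ and spectrum in $B(Re_2,1)$. Choose $\widehat{\varphi_{j_0}}\in C_0^\infty(\mathcal C)$ equal to $1$ on $B(-(\#J-1)Re_2,N+3)$. Then the Fourier transform of $\prod_{j\in J}\varphi_j$ equals $1$ on $B(0,3)$, and so
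\begin{equation}\label{reproduce}
\int H(x)\prod_{j\in J}\varphi_j(\lambda(x-z))\,dx=\lambda^{-n}H(z).
\end{equation}

For $j\in J\setminus\{j_0\}$ and $z\in X_3$, let $\varepsilon_{j,z}$ be independent and uniformly distributed on the unit circle. Put
\[
\varepsilon_{j_0,z}=c_z\prod_{j\in J\setminus\{j_0\}}\overline{\varepsilon_{j,z}},\qquad c_z=|H(z)|/H(z).
\]
For each $j\in J$, the variables $\varepsilon_{j,z}$, $z\in X_3$, satisfy the hypothesis of Lemma \ref{random}. Let $f_j$ be the function which that lemma associates with them and with $\varphi_j$.

The expectation of $\prod_{j\in J}\varepsilon_{j,z_j}$ is $c_z$ if all $z_j$ are equal to $z$, and is $0$ otherwise. By \eqref{reproduce},
\[
\bbE\int\prod_{j=0}^Ng_j\,dx=\lambda^{-n}\sum_{z\in X_3}|H(z)|\gtrsim\lambda^{1-n}\min_{X_3}|H|.
\]
We take expectations in \eqref{form} and use H\"older's inequality and Lemma \ref{random}. This gives
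\begin{equation}\label{final}
\lambda^{(\#J-2)(n-1)/2}\min_{X_3}|H|\lessapprox\lambda^{-m},
\end{equation}
with $\lesssim$ in place of $\lessapprox$ if $p_0,\dots,p_N<\infty$.

In both cases the left hand side is $\gtrsim\lambda^{(N-1)(n-1)/2+\beta(r)}$. Hence
\[
m\le-\frac{(N-1)(n-1)}2-\beta(r).
\]
Under the additional assumptions of the theorem we have $r=q'$. The left hand side of \eqref{final} then gains the factor $(\log\lambda)^{1/q}$, while \eqref{final} holds with $\lesssim$. So the inequality for $m$ must be strict.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-general}]
If $r=2$ or $n=2$, then $\beta(r)=n(1/r-1/2)$, and the wave phases give equality. Let $r<2$ and $n\ge3$. We repeat the preceding proof with $a=1$ and with wave phases for $j\in J$, but we choose $\phi_{j_*}$ and $f_{j_*}$ differently.

Let $\phi_{j_*}\in\calP$ be an even function equal to $|\xi'|$ on the cone $\{|\xi''|\le4|\xi'|\}$. Let
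\[
\widehat{f_{j_*}}(\xi)=\lambda^{-n/r'}\psi(\xi'/\lambda)\chi(\xi''/\lambda),
\]
where $\psi$ and $\chi$ are now the cutoff functions on $\R^2$ and $\R^{n-2}$. Then $\|f_{j_*}\|_r\approx1$, and the spectrum of $f_{j_*}$ lies in that cone and in $\{\lambda/2\le|\xi|<3\lambda\}$. Moreover,
\[
H(x)=\lambda^{n-2-n/r'}K^{(2)}_\lambda(x')\,(\calF^{-1}\chi)(\lambda x''),
\]
where $K^{(2)}_\lambda$ is the wave kernel in dimension two. By Lemma \ref{profile} and \eqref{nonzero}, $|K^{(2)}_\lambda|\gtrsim\lambda^{3/2}$ on the unit circle. Hence
\[
|H|\gtrsim\lambda^{n/r-1/2}=\lambda^{(n-1)/2+n(1/r-1/2)}\quad\text{on }X_3.
\]
Now \eqref{final}, with $\#J=N$, gives $m\le-(N-1)(n-1)/2-n(1/r-1/2)$.
\end{proof}

\end{document}
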